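# Doubles of negatively curved LERF groups: a short proof of Gitik's theorem

Claude

*Autonomous unpublished manuscript*

### Abstract

Gitik proved that quasiconvex subgroups are closed in the profinite topology of the double of a locally quasiconvex negatively curved LERF group along a finitely generated malnormal subgroup. She deduced that many doubles of hyperbolic 3-manifolds are LERF. We give a short proof of both results, using one thin pentagon, one ping-pong argument and one involution of a finite set.

### Introduction

The cosets of the finite index subgroups of a group $G$ form a basis for its profinite topology $\mathrm{PT}(G)$. Thus a subgroup $S$ is closed if each element outside $S$ is missed by some finite index subgroup containing $S$. The group is LERF if all its finitely generated subgroups are closed. Free groups [Hall] and surface groups [Sco] are the classical examples.

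Call a compact 3-manifold LERF if its fundamental group is LERF, and hyperbolic if its interior admits a complete hyperbolic metric. In the nonorientable case Klein bottles are counted as tori, as they implicitly are in [Gi 1]. Geometrically finite and geometrically infinite groups are finitely generated by convention. The main topological result of [Gi 1] is the following.

THEOREM 1 (Gitik). *Let $M$ be a compact hyperbolic LERF 3-manifold whose boundary is nonempty and contains no tori. Let $B$ be a connected incompressible subsurface of $\partial M$, and suppose that the double $D(M)$ of $M$ along $B$ is hyperbolic.*

1) *If $\partial D(M)$ is nonempty and contains no tori, then $D(M)$ is LERF.*

2) *If $D(M)$ is closed, then all geometrically finite subgroups and all freely indecomposable geometrically infinite subgroups of $\pi_1(D(M))$ are closed in the profinite topology. In particular, so are all closed surface subgroups.*

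It follows from the main group-theoretical result of [Gi 1], which is Theorem 2 below. Theorem 1 is now also a consequence of the much deeper work of Agol [Ag] and Wise [Wi]. For virtually compact special groups, Theorem 2 follows from the theory of special cube complexes; see [H-W], [Wi] and the recent paper [Li]. Theorem 2 itself assumes no cubulation, and we use none of this theory.

To separate a subgroup $S$ of a double, Gitik enlarges pieces of its coset graph inside the two factors, one amalgamating subgroup at a time. The two sides have to match, so the intersections with conjugates of the amalgamating subgroup must be controlled at every step. This is the purpose of her notion of strong separability, and it takes up most of her proof.

We instead enlarge $S$ itself, in one step, inside the double. Both factors then act on the cosets of the enlarged group, so they match automatically. All we need to know about the enlarged group is that it contains no new element of a given finite set. Its structure, its quasiconvexity and its intersections with other subgroups play no role, and the ping-pong argument needs no quasigeodesics.

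Several ingredients have precedents. Lemma 2.1 is a known form of Scott's criterion [Sco]; compare [G-K]. The involution in Section 3 is a permutation version of the doubling theorem [Gi 1, Theorem 2.13]. Theorem 5.1 is a close relative of the combination theorems of [Gi 2] and [MP], and especially of [M-MP, Theorem 1.7], which enlarges a relatively quasiconvex subgroup by peripheral subgroups while avoiding a given element. Lemma 4.2 is a variant of Behrstock's inequality [Be], which was used for ping-pong by Mangahas [Man]. Our contribution is the reduction in Theorem 3.1 and the short direct proof of Theorem 5.1. None of the results named in this paragraph is assumed.

## 1. The profinite topology on doubles of groups

*Definition* 1.1. Let $C$ be a subgroup of $G$, and let $\alpha:G\to H$ be an isomorphism. The double of $G$ along $C$ is the amalgam $D=G*_CH$ in which each $c\in C$ is identified with $\alpha(c)$. We write $\rho:D\to G$ for the retraction which equals $\alpha^{-1}$ on $H$.

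*Definition* 1.2. Let $S$ and $C$ be subgroups of a group $\Gamma$. We say that $S$ is *$C$-extendable* if for every finite set $P\subset\Gamma$ there is a finite index subgroup $N$ of $C$ such that

$$K=\langle\, S,\ pNp^{-1}\ (p\in P)\,\rangle \qquad\text{satisfies}\qquad K\cap P\subset S .$$

Recall that $C$ is malnormal in $\Gamma$ if $C\cap gCg^{-1}=1$ for all $g\in\Gamma\setminus C$. A negatively curved (word hyperbolic) group is locally quasiconvex if every finitely generated subgroup is quasiconvex. The proof has an algebraic half and a geometric half.

THEOREM 3.1. *In the double $D$ of a LERF group $G$ along a finitely generated subgroup $C$, every finitely generated $C$-extendable subgroup is closed in $\mathrm{PT}(D)$.*

THEOREM 5.1. *If $C$ is a malnormal quasiconvex LERF subgroup of a negatively curved group $\Gamma$, then every quasiconvex subgroup of $\Gamma$ is $C$-extendable.*

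Together with the standard facts (F1)–(F4), stated in Section 2, they give both of Gitik's theorems.

THEOREM 2. *Let $D$ be the double of a negatively curved LERF group $G$ along a malnormal quasiconvex subgroup $C$. Then every quasiconvex subgroup of $D$ is closed in $\mathrm{PT}(D)$. In particular, if $D$ is locally quasiconvex, it is LERF.*

Theorem 2 of [Gi 1] is the case in which $G$ is locally quasiconvex, so that $C$ may be any finitely generated malnormal subgroup.

*Proof.* The group $D$ is negatively curved by (F2). The subgroup $C$ is undistorted in $G$, and $G$ is a retract of $D$. So $C$ is undistorted, and hence quasiconvex, in $D$. It is LERF because it is a subgroup of $G$.

As $C$ is malnormal in both factors, no nontrivial element of $D$ fixes two adjacent edges of the Bass–Serre tree. Hence none fixes two distinct edges, which means that $C$ is malnormal in $D$.

A quasiconvex subgroup of $D$ is therefore $C$-extendable by Theorem 5.1. It is finitely generated, so it is closed by Theorem 3.1. ∎

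*Proof of Theorem* 1. The group $D=\pi_1(D(M))$ is the double of $G=\pi_1(M)$ along $C=\pi_1(B)$. By (F3), $G$ is negatively curved and $C$ is quasiconvex in $G$. Also by (F3), in both cases $D$ is torsion-free and negatively curved.

To see that $C$ is malnormal in $G$, suppose that $g\in G\setminus C$, $1\ne c\in C$ and $gcg^{-1}\in C$. Applying $\alpha$ gives $\alpha(g)c\,\alpha(g)^{-1}=gcg^{-1}$, so the nontrivial element $h=g^{-1}\alpha(g)$ commutes with $c$. Since $\rho(h)=1$, $\rho(c)=c$ and $D$ is torsion-free, $\langle h,c\rangle\cong\mathbb Z^2$. This contradicts (F1).

So Theorem 2 applies. In case 1, $D$ is locally quasiconvex by (F3), hence LERF. In case 2, geometrically finite subgroups are quasiconvex by (F4), hence closed. A freely indecomposable geometrically infinite subgroup is a finite union of cosets of the kernel of a map $D_0\to\mathbb Z$, where $D_0$ has finite index in $D$, again by (F4). This kernel is the intersection of the kernels of the induced maps $D_0\to\mathbb Z/n$, so the subgroup is closed. ∎

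## 2. Preliminaries

We quote the following facts, which are also used in [Gi 1].

**(F1)** In a negatively curved group, a subgroup is quasiconvex if and only if it is finitely generated and undistorted. Conjugates and finite intersections of quasiconvex subgroups are quasiconvex. No subgroup is isomorphic to $\mathbb Z^2$. See [B-H, Chapter III.Γ].

**(F2)** An amalgam of two negatively curved groups along a subgroup which is malnormal and quasiconvex in both is negatively curved [B-F], [K-M].

The next two are needed only to pass from Theorem 2 to Theorem 1.

**(F3)** If $W$ is a compact hyperbolic 3-manifold without boundary tori, then $\pi_1(W)$ is torsion-free and negatively curved. If $\partial W\neq\emptyset$, it is locally quasiconvex (Thurston; see [Mo]).

**(F4)** If $W$ is a closed hyperbolic 3-manifold, then the geometrically finite subgroups of $\pi_1(W)$ are quasiconvex [Sw]. Each freely indecomposable geometrically infinite subgroup contains, with finite index, the fiber group of a finite cover of $W$ which fibers over the circle [Bo], [Ca].

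In this section and the next, groups act on the right.

LEMMA 2.1. *Let a LERF group $G$ act on a set $Z$, and let $F\subset Z$ and $T\subset G$ be finite. Then there are a finite $G$-set $\Omega$ and an injection $j:F\to\Omega$ such that $j(z)t=j(zt)$ whenever $t\in T$ and $z,zt\in F$.*

*Proof.* By taking a disjoint union over the orbits which meet $F$, we may assume that $Z=K\backslash G$ for a subgroup $K$. Write each $z\in F$ as $Kg_z$. The finitely many elements $g_z\,t\,g_{zt}^{-1}$, with $t\in T$ and $z,zt\in F$, generate a subgroup of $K$. The finitely many elements $g_zg_w^{-1}$, with $z\neq w$ in $F$, lie outside $K$. As $G$ is LERF, some finite index subgroup $L$ contains all of the former and none of the latter. Put $\Omega=L\backslash G$ and $j(z)=Lg_z$. ∎

## 3. Constructions of finite actions

THEOREM 3.1. *In the double $D$ of a LERF group $G$ along a finitely generated subgroup $C$, every finitely generated $C$-extendable subgroup $S$ is closed in $\mathrm{PT}(D)$.*

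*Proof.* Let $a\in D\setminus S$. Write $a$, and each member of a finite generating set of $S$, as a word in letters from $G\cup H$. Let $P\subset D$ be the set of values of all initial segments of these words, including the empty word and the full words. Choose a finite set $T\subset G$ which contains generators of $C$ and is such that all the letters used lie in $T\cup\alpha(T)$.

Let $N$ and $K$ be given by Definition 1.2. Then $S\le K$ and $a\notin K$. For $p\in P$, the point $Kp$ of $Z=K\backslash D$ is fixed by $N$. Hence the $C$-invariant set

$$F=\{Kpc : p\in P,\ c\in C\}\subset Z$$

is finite.

The group $G$ acts on $Z$ in two ways: as a subgroup of $D$, and through $\alpha$. Applying Lemma 2.1 to each action gives finite $G$-sets $\Omega_1,\Omega_2$ and injections $j_i:F\to\Omega_i$ such that, for $z\in F$ and $t\in T$,

$$j_1(z)\,t=j_1(zt)\quad\text{if } zt\in F,\qquad\qquad j_2(z)\,t=j_2(z\alpha(t))\quad\text{if } z\alpha(t)\in F .$$

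Both injections are $C$-equivariant, because $F$ is $C$-invariant, $T$ contains generators of $C$, and $\alpha$ is the identity on $C$.

Let $\tau$ be the involution of the finite $G$-set $\Omega=\Omega_1\sqcup\Omega_2$ which exchanges $j_1(z)$ with $j_2(z)$ for each $z\in F$ and fixes all other points. It commutes with $C$. We therefore obtain an action of $D$ on $\Omega$ by letting $g\in G$ act as before and letting $\alpha(g)$ act as $\tau g\tau$. For $t\in T$ and $z,\,z\alpha(t)\in F$ we have

$$j_1(z)\,\alpha(t)=j_2(z)\,t\,\tau=j_2(z\alpha(t))\,\tau=j_1(z\alpha(t)).$$

Thus $j_1(z)u=j_1(zu)$ whenever $u\in T\cup\alpha(T)$ and $z,zu\in F$. Reading our words letter by letter gives $j_1(K)\,p=j_1(Kp)$ for every $p\in P$. So the stabilizer of $j_1(K)$, which has finite index in $D$, contains the generators of $S$ and does not contain $a$. ∎

## 4. Negatively curved groups

From now on $\Gamma$ is a negatively curved group with a fixed finite generating set. It acts by left multiplication on its Cayley graph, preserving the word metric $d$. All points considered are vertices, and $[x,y]$ denotes a geodesic. Fix an integer $\delta$ such that each vertex on a side of a geodesic triangle is within $\delta$ of a vertex on one of the other two sides. Drawing the two diagonals from the opposite corner shows that each side of a geodesic pentagon lies within $2\delta$ of the union of the other four.

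Let $S$ and $C$ be quasiconvex subgroups of $\Gamma$, with $C$ malnormal. Let $P\subset\Gamma$ be a finite set containing $1$, and let

$$\mathcal X=\{spC : s\in S,\ p\in P\}$$

be the family of left cosets of $C$ which meet $SP$.

LEMMA 4.1. *If $X$ and $Y$ are distinct left cosets of $C$, then at most $b(r)^2$ points lie within $r$ of both, where $b(r)$ is the number of elements of length at most $r$.*

*Proof.* For each such point $z$, choose $u,v$ of length at most $r$ with $X=zuC$ and $Y=zvC$. Then $uC\ne vC$. If $z$ and $z'$ give the same pair $(u,v)$, then $z^{-1}z'\in uCu^{-1}\cap vCv^{-1}=1$. ∎

A *projection* of $g\in\Gamma$ to a coset $X$ is any point of $X$ nearest to $g$.

LEMMA 4.2 (the pentagon lemma). *There is a constant $R$ such that $SP$ lies within $R$ of $S$ and the following holds. If $X,Y\in\mathcal X$ are distinct and $d(g,Y)\le d(g,X)$, then every projection of $g$ to $X$ lies within $R$ of $S$.*

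*Proof.* Choose an integer $\kappa$ such that every geodesic with endpoints in $C$ lies within $\kappa$ of $C$, and every geodesic with endpoints in $SP$ lies within $\kappa$ of $S$. The second condition can be met because $S$ is quasiconvex, $SP$ lies in a bounded neighborhood of $S$, and geodesic quadrilaterals are thin. Put

$$r=4\delta+\kappa,\qquad m=b(r)^2+1,\qquad R=2r+m .$$

Then $SP$ lies within $\kappa\le R$ of $S$.

Let $x$ and $y$ be projections of $g$ to $X$ and $Y$, and suppose that $d(x,S)>R$. Choose $x_0\in X\cap SP$ and $y_0\in Y\cap SP$, and consider a geodesic pentagon with successive corners $x,x_0,y_0,y,g$.

Since $d(x,x_0)>R-\kappa\ge r+m$, there are $m$ points $z$ on $[x,x_0]$ with $r<d(x,z)\le r+m$. Each of them satisfies $d(z,X)\le\kappa$ and $d(z,S)>r$. We claim that each also satisfies $d(z,Y)\le r$, which contradicts Lemma 4.1.

Take a point $w$ on one of the other four sides with $d(z,w)\le2\delta$.

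1) If $w\in[x_0,y_0]$, then $d(z,S)\le2\delta+\kappa\le r$, which is impossible.

2) If $w\in[y_0,y]$, then $d(z,Y)\le2\delta+\kappa\le r$.

3) Otherwise $w\in[g,e]$, where $e$ is $x$ or $y$. For either choice of $e$,
$$d(g,w)+d(w,e)=d(g,e)\le d(g,X)\le d(g,w)+2\delta+\kappa .$$
Hence $d(z,e)\le4\delta+\kappa=r$. As $d(z,x)>r$, we have $e=y$, and so $d(z,Y)\le r$. ∎

## 5. The ping-pong lemma

THEOREM 5.1. *If $C$ is a malnormal quasiconvex LERF subgroup of a negatively curved group $\Gamma$, then every quasiconvex subgroup $S$ of $\Gamma$ is $C$-extendable.*

*Proof.* Let $P\subset\Gamma$ be finite. We may assume that $1\in P$. Take $\mathcal X$ and $R$ from Section 4.

*The choice of $N$.* We first find a finite index normal subgroup $N$ of $C$ such that

$$n\in N,\quad d(x,S)\le R,\quad d(xn,S)\le R\qquad\Longrightarrow\qquad Sxn=Sx. \tag{$*$}$$

Only finitely many cosets $Sx$ satisfy $d(x,S)\le R$. Suppose that two distinct ones lie in the same orbit of $C$ on $S\backslash\Gamma$, and write them as $Sx$ and $Sxc$ with $c\in C$. The stabilizer $C\cap x^{-1}Sx$ of $Sx$ is finitely generated by (F1), and it does not contain $c$. As $C$ is LERF, this stabilizer lies in a finite index subgroup $L$ of $C$ with $c\notin L$. Then $Sx$ and $Sxc$ lie in different $L$-orbits. Any finite index normal subgroup $N$ of $C$ contained in these finitely many subgroups $L$ satisfies $(*)$.

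*The ping-pong sets.* For $X\in\mathcal X$, put $N_X=xNx^{-1}$ with $x\in X$. As $N$ is normal in $C$, this group does not depend on the choice of $x$, and it preserves $X$. For $s\in S$ we have $sN_Xs^{-1}=N_{sX}$. The group $K$ of Definition 1.2 is generated by $S$ and the groups $N_X$. Define

$$U_X=\{g\in\Gamma:\ \text{some projection } x \text{ of } g \text{ to } X \text{ has } d(x,S)>R\}.$$

CLAIM 1. *The sets $U_X$ are pairwise disjoint, and they are disjoint from $SP$.*

By Lemma 4.2, a point of $U_X$ is strictly closer to $X$ than to any other member of $\mathcal X$. This gives the first assertion. If $g\in SP\cap U_X$, it also forces $X=gC$, since $g\in gC\in\mathcal X$. But then the only projection of $g$ to $X$ is $g$ itself, and $d(g,S)\le R$, a contradiction.

CLAIM 2. *If $h\in N_X\setminus S$ and $g\notin U_X$, then $hg\in U_X$.*

Let $x$ be a projection of $g$ to $X$, so that $d(x,S)\le R$. Then $hx$ is a projection of $hg$ to $X$. We have $hx=xn$ for some $n\in N$, and $Shx\ne Sx$ because $h\notin S$. So $(*)$ gives $d(hx,S)>R$, as required.

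*Conclusion.* Let $k\in K\setminus S$. Since conjugation by $S$ permutes the groups $N_X$, we can write

$$k=h_\ell\cdots h_2h_1s,\qquad h_i\in N_{X_i},\quad X_i\in\mathcal X,\quad s\in S .$$

Choose $\ell$ minimal; then $\ell\ge1$. Consecutive cosets $X_i$ are distinct, since otherwise two factors could be merged. No $h_i$ lies in $S$, since otherwise it could be moved to the right, conjugating the factors it passes, and absorbed in $s$.

By Claim 1, $s\notin U_{X_1}$, so $h_1s\in U_{X_1}$ by Claim 2. Hence $h_1s\notin U_{X_2}$, so $h_2h_1s\in U_{X_2}$. Continuing in this way gives $k\in U_{X_\ell}$, and therefore $k\notin P$ by Claim 1. Thus $K\cap P\subset S$. ∎
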